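\documentclass[10pt,prl,aps,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\E}{{\mathbb{E}}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{Entanglement entropy of highly degenerate states:\\
multifractal dimensions and the Heisenberg antiferromagnet}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Castro-Alvaredo and Doyon argued that a ground state spread over a
$d$-dimensional set of symmetry-broken states has entanglement entropy
$\frac d2\log m$ on $m$ sites. We replace this by a rigorous law that allows
arbitrary weights and entangled symmetry-broken states. Up to a bounded
error, the degeneracy contributes the entropy of the weights, coarse-grained
at the accuracy with which the subsystem can measure the order parameter.
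For permutation-symmetric states this holds for every R\'enyi index $n$, and
$d$ is replaced by the multifractal dimension $d_n$. For the Heisenberg
antiferromagnet in $D\ge2$ dimensions we prove that the accuracy in a region
of size $\ell$ is $\ell^{-(D-1)/2}$, so that the von Neumann entropy gains a
term $\frac12d_1(D-1)\log\ell$. Except for spin $1/2$ in $D=2$, we also prove
on finite tori that breaking the symmetry of the singlet ground state lowers
its entanglement by $(D-1)\log\ell+O(1)$. This is the Goldstone term
predicted by Metlitski and Grover.
\end{abstract}

\maketitle

How strongly a region $A$ of a lattice system is entangled with the
remaining sites can be read from its reduced density matrix $\rho$, through
the R\'enyi entropies
\begin{equation}
S_n(\rho)=\frac1{1-n}\log\Tr\rho^n,\qquad 0<n\le\infty .
\end{equation}
The values $n=1,\infty$ are understood as limits, and $S=S_1$ is the von
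Neumann entanglement entropy.

In ground states of local Hamiltonians these entropies usually follow an area
law with a non-universal coefficient, while logarithmic terms carry universal
information \cite{area}. Degeneracy is one source of logarithms. The basic
example is the Heisenberg ferromagnet, which has a product ground state
$\psi_v$ for each direction $v$. In infinite volume no local operator
connects two directions. A linear combination of the $\psi_v$ therefore
appears in $A$ as
\begin{equation}\label{mix}
\rho_\mu=\int d\mu(v)\,\rho_v ,
\end{equation}
where $\rho_v$ is the reduced density matrix of $\psi_v$ and $\mu$ is a
probability measure. Extending results on Dicke states \cite{PSS},
Castro-Alvaredo and Doyon \cite{CD1} used replicas and a saddle point to
argue that, for $m$ sites and all $n$,
\begin{equation}\label{old}
S_n(\rho_\mu)=\frac d2\log m+O(1),
\end{equation}
with $d$ the fractal dimension of the support of $\mu$. They later stated
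(\ref{old}) as a conjecture for permutation-symmetric states of any spin
\cite{CD2}. Zhou {\it et al.}\ \cite{Zhou} observed that the weights must be
restricted, and studied nearly uniform weights on Cantor sets. It was also
suggested in \cite{CD1} that (\ref{old}) applies to any broken continuous
symmetry, and that for entangled $\psi_v$ it is added to their own
entanglement.

A separate line of work concerns linearly dispersing Goldstone modes.
Following spin-wave and Monte Carlo studies \cite{Song,Kallin}, Metlitski and
Grover \cite{MG} derived from the non-linear sigma model a term
$\frac12N_G(D-1)\log\ell$ for $N_G$ modes, where $D$ is the space dimension
and $\ell$ the linear size of $A$. For invariant $\mu$, the difference
$S(\rho_\mu)-S(\rho_v)$ is now called entanglement asymmetry \cite{AMC}. It
has been computed for Goldstone fields \cite{CHMP,BGV} and studied for matrix
product states \cite{CV}. Xun {\it et al.}\ \cite{Xun} recently proved a
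related logarithm, together with its constant term, for the information
shared by distant regions in thermal ideal Bose gases and Villain models. We
know of no proof of the Goldstone term for the Heisenberg antiferromagnet,
even for invariant $\mu$.

Here we prove one law covering both situations. Let $\mu$ be a probability
measure on a bounded subset of $\R^k$. Cut $\R^k$ into a grid of half-open
cubic cells $c$ of side $\ep$, put $p_c=\mu(c)$, and define
\begin{equation}
R_n(\mu,\ep)=\frac{\log\sum_cp_c^n}{1-n},\qquad
d_n=\lim_{\ep\to0}\frac{R_n(\mu,\ep)}{\log(1/\ep)} .
\end{equation}
When they exist, the $d_n$ are the multifractal dimensions of $\mu$, and
$d_1$ is its information dimension \cite{Renyi}. Changing $\ep$ by a bounded
factor changes $R_n$ by $O(1)$, since a cell of either grid meets boundedly
many cells of the other.

First let each site carry $\mathbb{C}^q$. Let $v$ run over the rank-one
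projectors, viewed as points in the space $\R^k$, $k=q^2$, of Hermitian
matrices with the Hilbert--Schmidt norm, and let $\rho_v=v^{\otimes m}$.
Every infinite-volume limit of permutation-symmetric vectors has the form
(\ref{mix}) \cite{HM}. This includes the ferromagnet of any spin.

\smallskip\noindent
{\bf Theorem 1.} {\it For every $\mu$, every $m\ge1$ and every
$0<n\le\infty$,
\begin{equation}\label{th1}
\big|S_n(\rho_\mu)-R_n(\mu,m^{-1/2})\big|\le C,
\end{equation}
where $C$ depends only on $q$ and $\min(n,\frac12)$. In particular
$S_n/\log m\to d_n/2$ whenever $d_n$ exists.}
\smallskip

This determines exactly when (\ref{old}) is true: it holds if and only if
$R_n=d\log(1/\ep)+O(1)$. That is the case when small balls of radius $\ep$
centred on the support have measure comparable to $\ep^d$, for then
$O(\ep^{-d})$ cells are occupied and each has weight $O(\ep^d)$. In general
the coefficient depends on $n$ and is not fixed by the support. For example,
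place the middle-thirds Cantor set on an arc, and split the weight in the
ratio $p:1-p$ at each step of its construction. Then
\[
S_n=\frac{\log[p^n+(1-p)^n]}{2(1-n)\log3}\,\log m+O(1).
\]

For the von Neumann entropy, neither the product structure nor the
permutation symmetry is needed.

\smallskip\noindent
{\bf Theorem 2.} {\it Let $\rho_v$ be density matrices on a
finite-dimensional space, with $v$ in a compact subset of $\R^k$. Suppose
that for some $\ep,K>0$:

{\rm(a)} $\|\rho_v-\rho_w\|_1\le K|v-w|/\ep$ for all $v,w$;

{\rm(b)} there is a measurement whose outcome $\hat v\in\R^k$ satisfies
$\E|\hat v-v|\le K\ep$ in every state $\rho_v$.

\noindent Then, for every $\mu$,
\begin{equation}\label{th2}
S(\rho_\mu)=\int d\mu(v)\,S(\rho_v)+R_1(\mu,\ep)+O(1),
\end{equation}
with an error bounded in terms of $k$ and $K$ alone.}
\smallskip

The two contributions anticipated in \cite{CD1} thus add, however large the
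first one is. For magnetically ordered states with summable correlations we
shall see that $\ep=m^{-1/2}$, as in the ferromagnet. Zero-point spin waves
change this scale.

To state this precisely, consider the spin-$s$ antiferromagnet and its
staggered magnetization on a cube $Q$,
\[
H=\sum_{\bra xy\ket}\vec J_x\cdot\vec J_y,\qquad
\vec X_Q=\frac1{|Q|}\sum_{x\in Q}(-1)^x\vec J_x .
\]
The lattice is $\Z^D$ or a torus of even side $L\ge4$, with $D\ge2$, and
$(-1)^x$ is the sublattice sign. On the torus the ground state $\Phi$ is a
unique singlet \cite{LM}, of energy $E_L$. We call a state on $\Z^D$ a
{\it homogeneous ground state} if it is invariant under translations by
$2\Z^D$ and has energy per site $\lim E_L/L^D$. We call it a {\it N\'eel
state} $\psi_{\vec v}$, with $\vec v\in S^2$, if it is also invariant under
spin rotations about $\vec v$ and $\bra(\vec X_Q-M\vec v)^2\ket\to0$ along
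growing centred cubes, for some $M>0$. Rotating one such state gives a family
labelled by $S^2$. N\'eel states exist for all $s$ and $D\ge2$, as recalled
below. We assume that $A$ contains a cube of side $\ell$ and has diameter at
most $\kappa\ell$.

On the torus we break the symmetry by a measurement in a cube $B$ of side
$\ell$, at distance at least $\ell$ from $A$. A {\it direction measurement}
is a family of operators $P_{\vec v}\ge0$ on $B$ with
$\int P_{\vec v}\,d^2\vec v/4\pi=1$ and
$P_{g\vec v}=U_gP_{\vec v}U_g^\dag$ for every spin rotation $g$. It leaves
the system in the pure state $\Phi_{\vec v}=P_{\vec v}^{1/2}\Phi$, which is
normalized because $\Phi$ is a singlet.

\smallskip\noindent
{\bf Theorem 3.} {\it {\rm(i)} For every family of N\'eel states and every
probability measure $\mu$ on $S^2$,
\begin{equation}\label{th3}
S(\rho_\mu)=S(\rho_{\vec v})+R_1\big(\mu,\ell^{-(D-1)/2}\big)+O(1),
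\end{equation}
with an error bounded in terms of $D,s,\kappa,M$.

{\rm(ii)} Let $(D,s)\ne(2,\frac12)$. On the torus there is a direction
measurement for which the states $\Phi_{\vec v}$ obey {\rm(\ref{th3})}, and
the entanglement entropies $S_A$ of the region $A$ satisfy
\begin{equation}\label{th4}
S_A(\Phi)=S_A(\Phi_{\vec v})+(D-1)\log\ell+O(1).
\end{equation}
For every other direction measurement, {\rm(\ref{th4})} holds with $\le$. The
errors are bounded in terms of $D,s,\kappa$, uniformly in $L$.}
\smallskip

By (\ref{th3}), the coefficient of $\log\ell$ in the antiferromagnet is
$\frac12d_1(D-1)$, whereas (\ref{old}) would give $\frac12dD$. Equation
(\ref{th4}) is the term of \cite{MG} with $N_G=2$, identified as the
entanglement lost when the symmetry is broken. It allows $\ell$ proportional
to $L$: for instance $A$ may be half of the torus, with
$\ell=\lfloor L/6\rfloor$. By data processing, it also shows that the mutual
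information of $A$ and $B$ in $\Phi$ is at least $(D-1)\log\ell-O(1)$,
however far apart they are. We do not evaluate $S(\rho_{\vec v})$ itself,
which should contain the area law and any corner terms.

Several of our tools have precedents. For $n\ne1$, Theorem 1 parallels the
Schatten-class criteria for Toeplitz operators with measure symbols
\cite{Toeplitz}. Classical relatives of Theorem 2 connect mutual information
with dimension \cite{classical}. Comparing direction estimates made in two
regions is also central to \cite{Xun}. Theorem 3 rests on the Gaussian
domination and the sum rule of \cite{DLS,NP,KLS,KLS2}, which we apply to
states that need not be reflection positive. Robust forms of N\'eel order
have also been obtained recently in \cite{Hubbard}.

The proofs follow, in the order of the statements. The letter $C$ denotes
constants that depend only on the parameters allowed in each theorem.

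\section{The permutation-symmetric case}

We label cells by points $z\in\Z^k$ and discard those with $p_c=0$. With
$\rho_c=p_c^{-1}\int_cd\mu\,\rho_v$ we have $\rho_\mu=\sum_cp_c\rho_c$. In
this section $\ep=m^{-1/2}$. We may take $n\neq1,\infty$, because the
constants will be uniform near these values.

{\it Lower bound.} Since $\Tr vw=1-|v-w|^2/2$, the product vectors belonging
to $v$ and $w$ have an overlap of modulus at most $e^{-m|v-w|^2/4}$. If they
lie in cells $z$ and $z'$, then $\sqrt m|v-w|\ge|z-z'|-\sqrt k$. Choose one
projector $v_c$ in each cell. The absolute row sums of the Gram matrix of the
corresponding product vectors are at most
\[
\Gamma=\sum_{z\in\Z^k}\exp\big[-\tfrac14(|z|-\sqrt k)_+^2\big]<\infty ,
\]
where $a_+=\max(a,0)$. The Gram matrix has the same non-zero eigenvalues as
$\sum_c\rho_{v_c}$, so this operator is at most $\Gamma$. Averaging over the
$v_c$ gives $\sum_c\rho_c\le\Gamma$.

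Let $|i\ket$ be an eigenbasis of $\rho_\mu$, with eigenvalues $\lambda_i$,
and put $G_{ic}=\bra i|\rho_c|i\ket$. Then
\[
\lambda_i=\sum_cG_{ic}\,p_c,\quad \sum_iG_{ic}=1,\quad
\sum_cG_{ic}\le\Gamma .
\]
Jensen's inequality gives $\lambda_i^n\le\Gamma^{n-1}\sum_cG_{ic}p_c^n$ for
$n>1$, and the reverse for $n<1$. Summing over $i$, we find in both cases
$S_n(\rho_\mu)\ge R_n-\log\Gamma$.

{\it Upper bound.} For positive matrices,
$\Tr(Y+Y')^n\le\Tr Y^n+\Tr Y'^n$ when $n<1$, and the reverse holds when $n>1$
\cite{McC}. In both cases
\[
S_n(\rho_\mu)\le R_n+\max_cS_n(\rho_c).
\]
Fix a projector $w\in c$. The matrix $\rho_c$ lives on the symmetric
subspace, which we decompose according to the number $j$ of sites in the
kernel of $w$. Sector $j$ has dimension at most $(j+1)^q$. In the state
$\rho_v$ with $v\in c$, the number $j$ is binomial with parameter
$1-\Tr vw\le k/2m$. Sector $j$ therefore has weight at most $(k/2)^j/j!$ in
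$\rho_c$. For $n<1$, concavity gives
$\Tr\rho_c^n\le\sum_i\bra i|\rho_c|i\ket^n$ in any orthonormal basis. In a
basis adapted to the sectors,
\[
\Tr\rho_c^n\le\sum_{j\ge0}(j+1)^q\Big[\frac{(k/2)^j}{j!}\Big]^n<\infty .
\]
This bound does not depend on $m$, $\mu$ or $c$. As $S_n$ is non-increasing
in $n$, the bound at $n=\frac12$ serves for all larger $n$. This proves
Theorem 1.

\section{The case of entangled basis states}

Write $\chi=S(\rho_\mu)-\int d\mu\,S(\rho_v)$, and let $\mathsf H$ denote the
Shannon entropy.

{\it Lower bound, from} (b). Draw $v$ from $\mu$ and measure $\rho_v$. Let
$Z,\hat Z\in\Z^k$ label the cells containing $v$ and $\hat v$. Concavity of
$S$ and Holevo's bound \cite{Holevo} give
\begin{align*}
\chi&\ge S(\rho_\mu)-\sum_cp_cS(\rho_c)
\ge\mathsf H(Z)-\mathsf H(Z|\hat Z)\\
&\ge R_1(\mu,\ep)-\mathsf H(Z-\hat Z).
\end{align*}
By (b), $\E|Z-\hat Z|\le K+\sqrt k$. Gibbs' inequality, with reference
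distribution proportional to $e^{-|z|}$, then gives
$\mathsf H(Z-\hat Z)\le K+\sqrt k+\log\sum_ze^{-|z|}$.

{\it Upper bound, from} (a). A continuity estimate applied directly to $S$
would involve the dimension of the Hilbert space. We avoid this by refining
the grid one step at a time. Let $\Sigma_j=\sum_cp_cS(\rho_c)$ for the grid
of side $2^{-j}\ep$. The usual bound on the entropy of a mixture reads
$S(\rho_\mu)\le R_1+\Sigma_0$, and $\Sigma_j\to\int d\mu\,S(\rho_v)$ by
uniform continuity. Hence
\[
\chi\le R_1(\mu,\ep)+\sum_{j\ge0}(\Sigma_j-\Sigma_{j+1}).
\]
A cell $c$ of level $j$ has $2^k$ subcells $c'$, with relative weights
$r_{c'}=p_{c'}/p_c$. Adjoin a register of dimension $2^k$ and set
\[
\omega=\sum_{c'}r_{c'}|c'\ket\bra c'|\otimes\rho_{c'},\quad
\omega'=\sum_{c'}r_{c'}|c'\ket\bra c'|\otimes\rho_c .
\]
The conditional entropies of the register in these two states differ by
$S(\rho_c)-\sum_{c'}r_{c'}S(\rho_{c'})$. By (a),
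$\frac12\|\omega-\omega'\|_1\le t_j:=\min(1,K\sqrt k\,2^{-j})$. The
Alicki--Fannes--Winter inequality \cite{Winter} bounds the difference of
conditional entropies by
\[
2t_j\log2^k+(1+t_j)\,h_2\Big(\frac{t_j}{1+t_j}\Big),
\]
where $h_2$ is the binary entropy. Only the dimension of the register enters.
Averaging over $c$ gives the same bound on $\Sigma_j-\Sigma_{j+1}$, and its
sum over $j$ is finite and depends only on $k$ and $K$. This proves
Theorem~2.

Two observations allow (a) and (b) to be checked for spin states that are
rotated copies of one another. First, $\vec v$ is carried to $\vec w$ by a
rotation about some axis $\vec u$ through an angle
$\theta\le\frac\pi2|\vec v-\vec w|$. On $A$ this rotation is generated by
$\vec u\cdot\vec F$, where
\begin{equation}\label{F}
\vec F=\sum_xf_x\vec J_x,\qquad f_x=1\ \text{ for }x\in A,
\end{equation}
and $f$ is otherwise any real function of finite support. For a purification
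$\Omega$ and a Hermitian $Y$ we have
$\|(e^{-i\theta Y}-1)\Omega\|\le\theta\|Y\Omega\|$. Taking for $Y$ the
generator minus its mean gives
\begin{equation}\label{Lip}
\|\rho_{\vec v}-\rho_{\vec w}\|_1\le\pi|\vec v-\vec w|\,
{\rm Var}_{\vec v}(\vec u\cdot\vec F)^{1/2}.
\end{equation}
Second, given disjoint cubes $Q_1,Q_2,Q_3$ and an orthonormal frame
$\vec e_a$, the vector
\begin{equation}\label{n}
\vec N=\sum_{a=1}^3\vec e_a\,(\vec e_a\cdot\vec X_{Q_a})
\end{equation}
has commuting components and can be measured.

For example, take a periodic state, symmetric about $\vec v$, with staggered
magnetization $M\vec v\ne0$ and summable connected two-spin correlations. Let
$f$ be the indicator of $A$, and let the $Q_a\subset A$ have sides of order
$\ell$ that are multiples of the period. Then
${\rm Var}(\vec u\cdot\vec F)=O(m)$ and $\E|\vec N/M-\vec v|^2=O(1/m)$. Hence
(\ref{th2}) holds with $\ep=m^{-1/2}$. For uniform magnetization one simply
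omits the sign $(-1)^x$.

\section{The Heisenberg antiferromagnet case}

From now on $\ep=\ell^{-(D-1)/2}$. We may assume that $\ell$ is large, since
otherwise all terms in Theorem 3 are bounded.

We first recall why N\'eel states exist. Long-range order in $\Phi$ was
proved in \cite{DLS,NP,KLS}, and for $D=2$, $s=\frac12$ by the
computer-assisted argument of \cite{Chadha}. It implies that an
infinite-volume limit of $\Phi$ has $\bra\vec X_Q^2\ket$ bounded away from
zero. Almost every $2\Z^D$-ergodic component of this limit is a homogeneous
ground state with a sharp staggered magnetization, and a positive fraction
have $M>0$. Averaging such a component about its axis gives a N\'eel state.

The usual infrared bound concerns $\Phi$, and we need it in other states.
Fix a unit vector $\vec u$ and write $J^u_x=\vec u\cdot\vec J_x$. For a real
function $b$ on unoriented bonds, of finite support, set
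\begin{gather*}
f_x=\sum_{y\sim x}b_{xy},\qquad V=\sum_xf_xJ_x^u,\\
T_{xy}=J^u_xJ^u_y-\vec J_x\cdot\vec J_y,\\
W_t=\sum_{\bra xy\ket}\big[1-\cos t(f_x-f_y)\big]T_{xy}.
\end{gather*}
Norms of functions are $\ell^2$ norms, and
$\|\nabla f\|^2=\sum_{\bra xy\ket}(f_x-f_y)^2$. Since $\|T_{xy}\|\le2s^2$, we
have $\|W_t\|\le s^2t^2\|\nabla f\|^2$.

Our input is ground-state Gaussian domination \cite{DLS,KLS}: on the torus,
\begin{equation}\label{GD}
H-V+\tfrac12\|b\|^2\ge E_L .
\end{equation}
It is usually stated, after a sublattice rotation, for
$b_{xy}=\phi_x+\phi_y$ with $\phi$ any real function of the sites. The
general case follows, because projecting $b$ orthogonally onto such functions
preserves $f$ and does not increase $\|b\|$.

\smallskip\noindent
{\bf Lemma 1.} {\it Consider any state on the torus, with mean energy
$E_L+\Delta$, or any homogeneous ground state, with $\Delta=0$. For all
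real $t$,}
\begin{equation}\label{IR}
\bra V\sin2tV\ket^2\le2\|b\|^2\big(\Delta+\bra W_t\ket\big).
\end{equation}

{\it Proof.} The idea is to measure $V$ weakly and let the outcome choose the
sign of the field. Put $K_\pm=(\cos tV\pm\sin tV)/\sqrt2$. Then
$K_+^2+K_-^2=1$, $K_+^2-K_-^2=\sin2tV$, and
\[
\sum_\pm K_\pm HK_\pm=\frac12\sum_\pm e^{\pm itV}He^{\mp itV}=H+W_t .
\]
Write (\ref{GD}) for the field $\pm\lambda b$, multiply on both sides by
$K_\pm$, and add. This gives
\begin{equation}\label{op}
H+\Big[W_t-\lambda V\sin2tV+\tfrac12\lambda^2\|b\|^2\Big]\ge E_L .
\end{equation}
Taking the average and optimizing over real $\lambda$ proves (\ref{IR}) on
the torus.

For a homogeneous ground state, place translates $b^{(j)}$ of $b$ by vectors
of $2\Z^D$ in the interior of a cube of side $L$, so that no bond touches two
of them. Their number can be taken proportional to $L^D$. Repeat the argument
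with the fields $\lambda\sum_j\sigma_jb^{(j)}$ and the operators
$\prod_jK^{(j)}_{\sigma_j}$, summing over all signs $\sigma_j$. The result is
(\ref{op}) with one bracket for each translate. Now regard the restriction of
the state to the cube as a state on the torus. Its energy is $E_L+o(L^D)$,
and all brackets have the same average. Letting $L\to\infty$ shows that this
average is non-negative for every $\lambda$. \hfill$\square$
\smallskip

When $\Delta=0$, the limit $t\to0$ gives
\begin{align}
\bra V^2\ket^2&\le\tfrac14\|b\|^2\sum_{\bra xy\ket}(f_x-f_y)^2
\bra T_{xy}\ket\nonumber\\
&\le\tfrac12s^2\|b\|^2\|\nabla f\|^2 .\label{IR0}
\end{align}

{\it Fluctuations of the generator.} As in proofs of Goldstone's theorem, we
switch the rotation off gradually outside $A$. Let $\phi_x=1/4D$ within graph
distance $\ell/4$ of $A$, let $\phi_x=0$ beyond distance $\ell/2$, and
interpolate linearly in the distance. With $b_{xy}=\phi_x+\phi_y$, the
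function $f$ equals 1 on $A$ and vanishes on $B$. Moreover
$\|b\|^2\le C\ell^D$ and $\|\nabla f\|^2\le C\ell^{D-2}$. By (\ref{IR0}), in
$\Phi$ and in every homogeneous ground state, the operator (\ref{F}) obeys
\begin{equation}\label{charge}
\bra\vec F^2\ket\le C\ell^{D-1}=C\ep^{-2}.
\end{equation}

{\it Fluctuations of the order parameter.} We claim that in the states of
Lemma 1, for cubes $Q\subset Q'$ of sides $r\le r'$,
\begin{equation}\label{block}
\big\bra(\vec X_Q-\vec X_{Q'})^2\big\ket^{\frac12}
\le C\big(r^{-\frac{D-1}2}+\Delta^{\frac14}\log2r'\big).
\end{equation}
Suppose first that $r'\le2r$. The function
$\zeta=1_Q/|Q|-1_{Q'}/|Q'|$ has zero sum and $\|\zeta\|^2\le r^{-D}$. The
graph Laplacian of $Q'$ with free boundary conditions has gap
$4\sin^2(\pi/2r')\ge r^{-2}$. So $\sum_{y\sim x,\,y\in Q'}(h_x-h_y)=\zeta_x$
has a solution $h$ on $Q'$ whose squared gradient norm is at most
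$r^2\|\zeta\|^2$. Put $b_{xy}=(-1)^x(h_x-h_y)$ on the bonds of $Q'$, which is
symmetric in $x$ and $y$, and $b=0$ elsewhere. Then $f_x=(-1)^x\zeta_x$ and
$V=\vec u\cdot(\vec X_Q-\vec X_{Q'})$, with
\[
\|b\|^2\le r^{2-D},\quad\|\nabla f\|^2\le4Dr^{-D},\quad\|V\|\le2s .
\]
For $t=1/4s$ we have $V\sin2tV\ge tV^2$, so (\ref{IR}) gives
\[
\bra V^2\ket^2\le Cr^{2-D}(\Delta+r^{-D})\le C(\Delta+r^{2-2D}).
\]
Summing over three orthogonal $\vec u$ proves the claim in this case. In
general, join $Q$ to $Q'$ by nested cubes whose side doubles at each step but
the last, and use the triangle inequality. The first terms form a convergent
geometric series because $D\ge2$, and there are at most $\log_22r'$ steps.

{\it Proof of Theorem 3}(i). Condition (a) follows from (\ref{Lip}) and
(\ref{charge}). In a N\'eel state we may let $Q'$ increase to $\Z^D$ in
(\ref{block}), which gives $\bra(\vec X_Q-M\vec v)^2\ket\le Cr^{1-D}$ for
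every cube $Q$. Choose three disjoint cubes of side $\lfloor\ell/2\rfloor$ in
$A$. Then $\hat v=\vec N/M$ satisfies (b). Since $S(\rho_{\vec v})$ does not
depend on $\vec v$, Theorem 2 gives (\ref{th3}).

\section{The finite-volume case}

Long-range order alone does not suffice for (\ref{th4}). If $\Phi$ had a
disordered component of positive weight, the direction measurement would fail
on it. The next two lemmas exclude this. Throughout,
$(D,s)\ne(2,\frac12)$.

\smallskip\noindent
{\bf Lemma 2.} {\it There is $M_0>0$, depending on $D$ and $s$, such that
$\bra\vec X_Q^2\ket\ge M_0^2$ for every cube $Q$ and every homogeneous ground
state that is invariant under all translations.}
\smallskip

{\it Proof.} We run the sum-rule argument of \cite{KLS,KLS2} with (\ref{IR0})
as input. Average the state over spin rotations and lattice symmetries, which
changes neither its energy nor $\bra\vec X_Q^2\ket$. Every bond then has
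$\bra\vec J_x\cdot\vec J_y\ket=-e_0$ and $\bra T_{xy}\ket=2e_0/3$. Comparison
with the classical N\'eel configuration gives $e_0\ge s^2$.

Write $\bra J^u_xJ^u_y\ket=\int e^{i\xi\cdot(x-y)}d\nu(\xi)$, with $\nu$ a
positive measure on the Brillouin zone. Let $d\xi$ be normalized Lebesgue
measure and $\gamma=-D^{-1}\sum_i\cos\xi_i$. For $b_{xy}=\phi_x+\phi_y$ the
Fourier transforms satisfy $\hat f=2D(1-\gamma)\hat\phi$. With
$\tau=|\hat f|^2$, the first line of (\ref{IR0}) reads
\[
\Big(\int\tau\,d\nu\Big)^2\le\frac{e_0}6\int\frac{\tau\,d\xi}{1-\gamma}
\int(1+\gamma)\,\tau\,d\xi .
\]
Approximating $\hat\phi$ uniformly by polynomials in $\gamma$ extends this to
every continuous $\tau(\gamma)\ge0$ that vanishes near $\gamma=1$. Split such
a $\tau$ by a partition of unity in the variable $\gamma$, apply the
inequality to each piece, and refine the partition. This yields
$\int\tau\,d\nu\le\sqrt{e_0/6}\int\tau\sqrt{(1+\gamma)/(1-\gamma)}\,d\xi$.
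Now let $\tau$ increase to $\gamma_+$ on $\{\gamma<1\}$. With $\nu_0$ the
mass of $\nu$ at $(\pi,\dots,\pi)$, we obtain
\begin{gather*}
\frac{e_0}3=\int\gamma\,d\nu\le\nu_0+\sqrt{\frac{e_0}6}\,I_D,\\
I_D=\int\gamma_+\sqrt{\frac{1+\gamma}{1-\gamma}}\,d\xi .
\end{gather*}
The values $I_2\approx0.65$ and $I_3\approx0.35$ are known \cite{KLS2,BU}.
The integrand is convex in $\gamma$, so averaging over triples of coordinates
gives $I_D\le I_3$ for $D\ge3$. Thus $\sqrt{3/2}\,I_D$ is less than $1$ for
$D=2$ and less than $\frac12$ for $D\ge3$. It follows that
\[
\bra\vec X_Q^2\ket\ge3\nu_0\ge s\big(s-\sqrt{3/2}\,I_D\big)=:M_0^2>0 .
\tag*{$\square$}
\]

Fix three disjoint cubes $B_a\subset B$ of side $\lfloor\ell/2\rfloor$, and
let $\vec N_B$ be the corresponding vector (\ref{n}).

\smallskip\noindent
{\bf Lemma 3.} {\it For $\ell\ge\ell_0(D,s)$, any $L$ and any frame, the
probability in $\Phi$ that $|\vec N_B|\le M_0/4$ is at most $\ep^2$.}
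\smallskip

{\it Proof.} Let $\eta$ be the function of $|\vec N_B|$ that equals 1 below
$M_0/4$, vanishes above $M_0/2$, and is linear in between. If the lemma
fails, then $\|\eta\Phi\|^2>\ell^{1-D}$ along a sequence with
$\ell\to\infty$. The state $\Xi=\eta\Phi/\|\eta\Phi\|$ has excess energy
\[
\Delta=\frac{\bra\Phi|[\eta,[H,\eta]]|\Phi\ket}{2\|\eta\Phi\|^2}.
\]
Use a product basis in which the spins of $B_a$ are quantized along
$\vec e_a$. Then $\eta$ is diagonal, and the double commutator has entries
$-(\eta_i-\eta_j)^2H_{ij}$. A bond term connects each basis vector to at most
$(2s+1)^2$ basis vectors and changes $\eta$ by $O(\ell^{-D})$, so it
contributes $O(\ell^{-2D})$ in norm. Only the $O(\ell^D)$ bonds meeting $B$
contribute. Hence $\Delta\le C/\ell$.

In $\Xi$ we have $|\vec N_B|\le M_0/2$. Apply (\ref{block}) to
$B_a\subset B$, and to $Q\subset B$ with $Q$ any cube of side
$r\le\lfloor\ell/2\rfloor$. This gives
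\[
\bra\Xi|\vec X_Q^2|\Xi\ket^{\frac12}\le\tfrac12M_0
+C\big(r^{-\frac{D-1}2}+\ell^{-\frac14}\log2\ell\big).
\]
Fix $r$ so large that the right side is below $\frac34M_0$ for all large
$\ell$.

Now average the expectation in $\Xi$ of each local operator over its
translates inside $B$. Along a subsequence these averages converge to a
translation-invariant state on $\Z^D$, in which
$\bra\vec X_Q^2\ket\le\frac9{16}M_0^2$ for cubes of side $r$. Let $H_B$
consist of the bonds inside $B$. Replacing the state of $B$ by a ground state
of $H_B$ changes the energy of the boundary bonds by $O(\ell^{D-1})$, and
cannot lower the total energy by more than $\Delta$. So $\bra\Xi|H_B|\Xi\ket$
is within $O(\ell^{D-1})$ of the minimum of $H_B$. The limit state therefore
has minimal energy density, which contradicts Lemma 2. \hfill$\square$
\smallskip

{\it Proof of Theorem 3}(ii). Consider first any direction measurement, and
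let $\rho_{\vec v}$ be the reduced density matrix of $\Phi_{\vec v}$ on $A$.
We have $\Phi_{g\vec v}=U_g\Phi_{\vec v}$, and outside $B$ the uniform
mixture of the $\Phi_{\vec v}$ coincides with $\Phi$. The operator
$\vec F^2$ of (\ref{charge}) is rotation invariant and acts outside $B$, so
it has the same average in every $\Phi_{\vec v}$ as in $\Phi$. Condition (a)
thus follows from (\ref{Lip}) and (\ref{charge}). For uniform $\mu$ we have
$S(\rho_\mu)=S_A(\Phi)$ and $R_1=2\log(1/\ep)+O(1)$. The upper bound in
Theorem 2, which uses only (a), gives (\ref{th4}) with $\le$.

Next we construct the measurement. Rotate a fixed frame by a uniformly random
rotation, measure $\vec N_B$ in that frame, and report
$\hat v_B=\vec N_B/|\vec N_B|$, or $\vec e_1$ if $\vec N_B=0$. To write its
operators, let $\Pi_\alpha$ be the joint spectral projectors of $\vec N_B$ in
the fixed frame and $\vec v_\alpha$ the reported directions. Then
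$P_{\vec v}$ is the sum over $\alpha$ of the averages of
$U_g\Pi_\alpha U_g^\dag$ over the rotations with $g\vec v_\alpha=\vec v$.
This is a direction measurement.

For (b), make the same measurement, with an independent frame, in a cube of
side $\ell$ inside $A$. Call the results $\vec N_A$ and $\hat v_A$. By
covariance, the mean of $|\hat v_A-\vec v|$ in $\Phi_{\vec v}$ does not
depend on $\vec v$. It therefore equals the mean of $|\hat v_A-\hat v_B|$ in
$\Phi$. Apply (\ref{block}) with $\Delta=0$ and with $Q'$ a cube of side $L$,
so that $\vec X_{Q'}=\vec X$ is the staggered magnetization of the whole
torus. For any frames,
\[
\bra(\vec N_A-\vec X)^2\ket\le C\ep^2,\qquad
\bra(\vec N_B-\vec X)^2\ket\le C\ep^2 .
\]
All components of $\vec N_A$ and $\vec N_B$ commute, so the triangle
inequality gives $\E|\vec N_A-\vec N_B|^2\le C\ep^2$. Since
$|\hat v_A-\hat v_B|\le2|\vec N_A-\vec N_B|/|\vec N_B|$ when $\vec N_B\neq0$,
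Lemma 3 yields
\[
\E|\hat v_A-\hat v_B|\le\frac8{M_0}\,\E|\vec N_A-\vec N_B|+2\ep^2\le C\ep .
\]
This is (b). Theorem 2 now gives (\ref{th3}) for every $\mu$, and the uniform
measure gives (\ref{th4}).

Three questions remain. For $D=2$, $s=\frac12$ we have proved (\ref{th3}) in
infinite volume, but on the torus only the upper bound in (\ref{th4}), whose
proof does not use Lemmas 2 and 3. The missing step is to extend the order
established in \cite{Chadha} to all the states of Lemma 2. For entangled
basis states we have treated only $n=1$. Finally, we have bounded the $O(1)$
terms without determining them.

\end{document}
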